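\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}{Setting}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\Pn}{\widehat{P}_n}
\newcommand{\Rn}{\widehat{R}_n}
\newcommand{\dhsic}{\operatorname{dHSIC}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
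\renewcommand{\epsilon}{\varepsilon}

\title{A Short Proof of Level and Consistency\\ for the Kernel Bootstrap Test of Joint Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the bootstrap test of joint independence based on the $d$-variable Hilbert-Schmidt independence criterion (dHSIC). Pfister, B\"uhlmann, Sch\"olkopf and Peters showed that it has pointwise asymptotic level and detects every fixed alternative, using resampled degenerate V-statistics and empirical processes. We give an elementary proof for arbitrary separable metric spaces. The test statistic is the squared norm of a map that is linear in each of the $d$ columns of feature vectors, and for independent columns this map satisfies a second moment inequality with constant one. The inequality bounds the critical value by a constant, which gives consistency. Applied to differences of columns, it transfers the null limit from the sample to the resample, which gives the level. The null limit itself is derived from the ordinary central limit theorem.
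\end{abstract}

\section{Introduction}

We study the question of whether $d$ random variables $X^1,\dots,X^d$ are jointly independent, given $n$ iid observations. \citet{pfister} extend the two-variable test of \citet{gretton} to this problem. They measure the distance between the empirical distribution and the product of its marginals in a reproducing kernel Hilbert space (RKHS), and calibrate it by resampling each variable separately. Their main result is that this bootstrap test has pointwise asymptotic level and is pointwise consistent (their Theorems~3.8 and~3.9).\footnote{Numbers refer to the arXiv text of that paper. As there, superscripts index variables and subscripts index observations.} It builds on two limit theorems for the statistic (their Theorems~3.1 and~3.3).

Our motivation is the length of the argument. The statistic is treated as a V-statistic of order $2d$ and decomposed into U-statistics and remainders. The limit theory of degenerate U-statistics is then carried over to resampled data by a Skorohod coupling, in the manner of \citet{leucht}. A separate argument with Donsker classes and suprema of Gaussian processes shows that the limit is not a constant.

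Other work avoids V-statistics by arguing in the Hilbert space. \citet{rubenstein} do so for two and three variables, and \citet{fernandez} give general conditions under which this approach applies. \citet{diz} treat two weakly dependent processes and indicate an extension to more variables. The resampling in the first and last of these papers is a wild bootstrap, which defines a different test. To follow this approach for the present test, one would linearize the resampled statistic around a data-dependent center and prove a conditional central limit theorem for a triangular array. We need neither step.

Proving bootstrap validity by a Wasserstein bound that is uniform in $n$ goes back to \citet{bickel}. The method was applied to degenerate U-statistics by \citet{dehling}. \citet{albert} and \citet{betken} use Wasserstein distances for independence tests with two variables, again through U- and V-statistics. These are the closest predecessors of our proof of the level. \citet{chakraborty} justify the same resampling scheme as here for a different $d$-variable statistic.

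Finally, \citet{rindt} prove consistency of the permutation test for dHSIC. Following \citet{hoeffding}, they observe that an upper bound on the critical value is enough, and they obtain one from Markov's inequality and a count of index patterns. We borrow their use of Markov's inequality.

\subsection{Contribution}

We prove all four theorems of \citet{pfister} named above, without using any result from that paper. The simplification comes from Lemma~\ref{lem:key}, a moment inequality for a multilinear map. It replaces the whole theory of resampled V-statistics, and we have not found this use of multilinearity in earlier work. Beyond elementary facts about expectations and weak convergence, we use only the iid central limit theorem in finite dimensions, the strong law for relative frequencies and the spectral theorem for compact self-adjoint operators.

The argument also gives somewhat more. It provides a power bound for finite samples (Theorem~\ref{thm:power}). It applies directly to separable metric spaces, whereas the original bootstrap proof is written with distribution functions on $\R^d$. It shows that the kernel $h_2$ defining the null limit is positive semi-definite, which \citet[Remark~3.2]{pfister} leave open for $d>2$. One of their assertions needs a minor correction: $\xi_2(h)>0$ holds under independence exactly when at least two variables are non-constant (Theorem~\ref{thm:null}). Level and consistency hold without this proviso.

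\section{dHSIC as the squared norm of a multilinear map}

\subsection{Feature maps and definition of dHSIC}

We work under the assumptions of \citet{pfister}.

\begin{setting}[dHSIC]\label{set}
Let $d\ge2$. For $j\in\{1,\dots,d\}$, let $k^j$ be a continuous, bounded, positive semi-definite kernel on a separable metric space $\cX^j$, with RKHS $\cH^j$ and feature map $\phi^j(x):=k^j(x,\cdot)$. Let $\cX:=\cX^1\times\dots\times\cX^d$, let $\cH$ be the Hilbert tensor product of the $\cH^j$, and put $\Phi(\vx):=\bigotimes_j\phi^j(x^j)$. The product kernel is characteristic, so that $Q\mapsto\int\Phi\,dQ$ is injective on Borel probability measures. The observations $\vX_1,\vX_2,\dots$ are iid copies of $\vX=(X^1,\dots,X^d)$, which has law $P$.
\end{setting}

Rescaling a kernel multiplies the statistic and its critical value by the same constant. We therefore assume throughout, without loss of generality, that $k^j(x,x)\le1$. Each $\phi^j$ is then a continuous map into the unit ball of $\cH^j$, and $\cH^j$ is separable. Inner products in $\cH$ satisfy $\ip{\bigotimes_j u^j,\bigotimes_j v^j}=\prod_j\ip{u^j,v^j}$. We write $Qf:=\int f\,dQ$ and denote the marginals of $Q$ by $Q^j$.

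\begin{definition}[dHSIC]
For a Borel probability measure $Q$ on $\cX$, set
\[
\Delta(Q):=Q\Phi-\bigotimes_{j=1}^d Q^j\phi^j
\qquad\text{and}\qquad
\dhsic(Q):=\norm{\Delta(Q)}^2 .
\]
\end{definition}

The second term of $\Delta(Q)$ is the integral of $\Phi$ against $Q^1\otimes\dots\otimes Q^d$. Since the product kernel is characteristic,
\begin{equation}\label{eq:char}
\Delta(Q)=0\quad\Longleftrightarrow\quad Q=Q^1\otimes\dots\otimes Q^d .
\end{equation}
Let $h(\vz_1,\dots,\vz_{2d})$ be the average of
\[
\prod_{j}k^j(z^j_1,z^j_2)+\prod_{j}k^j(z^j_{2j-1},z^j_{2j})-2\prod_{j}k^j(z^j_1,z^j_{j+1})
\]
over all orderings of $\vz_1,\dots,\vz_{2d}$. Expanding the squared norm gives, for every $Q$,
\begin{equation}\label{eq:h}
\norm{\Delta(Q)}^2=\int h\,dQ^{\otimes 2d}.
\end{equation}

\subsection{The test statistic and a moment inequality}

Let $n\ge2d$ and let $\Pn$ be the empirical measure of $\vX_1,\dots,\vX_n$. The test statistic is
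\[
T_n:=n\norm{\Delta(\Pn)}^2 .
\]
By \eqref{eq:h}, this is the statistic $n\cdot\widehat{\dhsic}_n$ of \citet{pfister}. For columns $u^j=(u^j_1,\dots,u^j_n)\in(\cH^j)^n$ with averages $\bar u^j$, define
\[
D_n(u)=D_n(u^1,\dots,u^d):=\sqrt n\,\Big(\frac1n\sum_{i=1}^n\bigotimes_{j=1}^d u_i^j-\bigotimes_{j=1}^d\bar u^j\Big).
\]
This map is \emph{linear in each column}, and $T_n=\norm{D_n(u)}^2$ for $u_i^j=\phi^j(X_i^j)$.

Recall that the average $\bar Y$ of $n$ bounded iid random vectors in a separable Hilbert space satisfies
\begin{equation}\label{eq:var}
\E\norm{\bar Y}^2-\norm{\E\bar Y}^2=\E\norm{\bar Y-\E\bar Y}^2=\tfrac1n\,\E\norm{Y_1-\E Y_1}^2\le\tfrac1n\,\E\norm{Y_1}^2 .
\end{equation}

\begin{lemma}[moment inequality]\label{lem:key}
Let $U^1,\dots,U^d$ be independent columns, where $U^j$ consists of $n$ bounded iid random vectors in $\cH^j$. Then
\[
\E\norm{D_n(U)}^2\le\prod_{j=1}^d\E\norm{U_1^j}^2 .
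\]
\end{lemma}

\begin{proof}
Put $A:=\frac1n\sum_i\bigotimes_jU_i^j$ and $B:=\bigotimes_j\bar U^j$. By independence, $\E A=\E B$. By symmetry, $\E\ip{U_i^j,\bar U^j}$ does not depend on $i$, so it equals its average over $i$, which is $\E\norm{\bar U^j}^2$. Multiplying over the independent columns gives $\E\ip{A,B}=\E\norm{B}^2$. Jensen's inequality and \eqref{eq:var} now yield
\[
\E\norm{A-B}^2=\E\norm{A}^2-\E\norm{B}^2\le\E\norm{A}^2-\norm{\E A}^2\le\frac1n\prod_{j=1}^d\E\norm{U_1^j}^2 .\qedhere
\]
\end{proof}

This is the Rao--Blackwell argument, as $B$ is the conditional expectation of $A$ given the column averages. The entries need not be feature vectors, and we shall also apply the lemma to differences of feature vectors.

\section{The bootstrap test for joint independence}

The null hypothesis $H_0$ is that $P=P^1\otimes\dots\otimes P^d$, and the alternative $H_A$ is its negation. The table lists the statements to be proved and the main tools of the two approaches.

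\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||p{5.5cm}|p{5.7cm}|}
\hline
\textbf{Statement}&\textbf{\citet{pfister}}&\textbf{This paper}\\\hline
Null limit&Thm.~3.1: degenerate V-statistics&Thm.~\ref{thm:null}: iid central limit theorem\\\hline
$\xi_2(h)>0$&Thm.~3.1: empirical processes&Thm.~\ref{thm:null}: one perturbation of $P$\\\hline
Divergence&Thm.~3.3: V-statistic asymptotics&Thm.~\ref{thm:alt}: Markov's inequality\\\hline
Level&Thm.~3.8: resampled V-statistics&Thm.~\ref{thm:level}: Lemma~\ref{lem:key} for differences\\\hline
Consistency&Thm.~3.9: resampled V-statistics&Thm.~\ref{thm:power}: Lemma~\ref{lem:key} for features\\\hline
\end{tabular}
\end{center}

\subsection{Limit behavior of the test statistic}

For $c\in\{1,2\}$, let $h_c(\vx_1,\dots,\vx_c):=\E\,h(\vx_1,\dots,\vx_c,\vX_{c+1},\dots,\vX_{2d})$, and let $\xi_2(h)$ be the variance of $h_2(\vX_1,\vX_2)$. Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of the integral operator with kernel $h_2$ on $L^2(P)$, repeated according to multiplicity and padded with zeros if necessary. We call $P$ \emph{trivial} if at least $d-1$ of the variables are almost surely constant.

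\begin{theorem}[limit of $T_n$ under $H_0$]\label{thm:null}
In Setting~\ref{set}, suppose that $H_0$ holds. Then $h_2$ is positive semi-definite, $\sum_l\lambda_l<\infty$, and
\[
T_n\overset{d}{\longrightarrow}\binom{2d}{2}\sum_{l=1}^\infty\lambda_lZ_l^2 ,
\]
where the $Z_l$ are iid standard normal. If $P$ is not trivial, then $\xi_2(h)>0$ and the limit has no atoms. If $P$ is trivial, then $T_n=0$ almost surely and $\xi_2(h)=0$.
\end{theorem}

The proof, in Appendix~\ref{app:limit}, approximates $\Delta(\Pn)$ by the average of iid vectors $\psi(\vX_i)$ and shows that $\binom{2d}{2}h_2(\vx,\vy)=\ip{\psi(\vx),\psi(\vy)}$. The second step serves only to express the limit in its original form.

\begin{theorem}[divergence of $T_n$ under $H_A$]\label{thm:alt}
In Setting~\ref{set}, whenever $0\le t<n\dhsic(P)$,
\[
\P(T_n\le t)\le\frac{(d+1)^2}{\big(\sqrt{n\dhsic(P)}-\sqrt t\,\big)^2}.
\]
In particular, under $H_A$ we have $\P(T_n\le t)\to0$ for every $t\in\R$.
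\end{theorem}

This is also proved in Appendix~\ref{app:limit}.

\subsection{Level and consistency}

\begin{definition}[bootstrap test]
Fix $\alpha\in(0,1)$. Given the data, draw $nd$ independent entries $X_i^{*j}\sim\Pn^j$, and let $T_n^*$ be the test statistic computed from them. Let $\Rn$ be the conditional distribution function of $T_n^*$ and put $c_n:=\inf\{t:\Rn(t)\ge1-\alpha\}$. The test rejects $H_0$ if $T_n>c_n$.
\end{definition}

Thus $\Rn$ is the average over all $n^{nd}$ choices of indices, as in \citet[Definition~3.7]{pfister}. The resample has independent columns whether or not $H_0$ holds, so Lemma~\ref{lem:key} always applies to it.

\begin{proposition}[limit of the bootstrap distribution]\label{prop:boot}
In Setting~\ref{set}, let $P$ be arbitrary, and let $G$ be the distribution function of the limit in Theorem~\ref{thm:null} for the law $P^1\otimes\dots\otimes P^d$. Then, almost surely, $\Rn$ converges weakly to $G$.
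\end{proposition}

The reason is that a bounded multilinear map is Lipschitz on the unit ball. By Lemma~\ref{lem:key}, the Lipschitz constant of $D_n$ in mean square does not depend on $n$. It therefore suffices that each empirical marginal approaches the true marginal, at any rate.

\begin{theorem}[pointwise asymptotic level]\label{thm:level}
In Setting~\ref{set}, suppose that $H_0$ holds and let $\alpha\in(0,1)$. Then $\limsup_n\P(T_n>c_n)\le\alpha$. More precisely, the rejection probability is zero if $P$ is trivial and converges to $\alpha$ otherwise.
\end{theorem}

\begin{theorem}[consistency]\label{thm:power}
In Setting~\ref{set}, let $\alpha\in(0,1)$. Then $c_n\le1/\alpha$ for every data set, and
\[
\P(T_n>c_n)\ge1-\frac{(d+1)^2}{\big(\sqrt{n\dhsic(P)}-\sqrt{1/\alpha}\,\big)^2}
\qquad\text{if } n\dhsic(P)>1/\alpha .
\]
In particular, $\P(T_n>c_n)\to1$ under every fixed alternative.
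\end{theorem}

Appendix~\ref{app:boot} contains the proofs of these three results.

\begin{remark}[permutation test]
The consistency of the permutation test, due to \citet{rindt}, can be obtained in the same way. Fix the features $u_i^j=\phi^j(X_i^j)$, and form $U$ by permuting each column uniformly and independently. Put $b_j:=\norm{\bar u^j}^2$ and $v_j:=\frac1n\sum_i\norm{u_i^j-\bar u^j}^2$. Then $\E\norm{U_1^j}^2=b_j+v_j\le1$ and $\E\ip{U_1^j,U_2^j}=b_j-v_j/(n-1)$. The identity $\E\norm{A-B}^2=\E\norm A^2-\E\norm B^2$ in Lemma~\ref{lem:key} requires only independent columns with exchangeable entries, so
\[
\E\norm{D_n(U)}^2=\Big[\prod_j(b_j+v_j)-\prod_jb_j\Big]+(n-1)\Big[\prod_j\Big(b_j-\frac{v_j}{n-1}\Big)-\prod_jb_j\Big].
\]
The first summand is at most $1$. After multiplying out, it dominates the second term by term. By Markov's inequality the permutation critical value is at most $2/\alpha$, and Theorem~\ref{thm:alt} gives consistency.
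\end{remark}

\section{Summary}

We have derived the level (Theorem~\ref{thm:level}) and the consistency (Theorem~\ref{thm:power}) of the dHSIC bootstrap test from one moment inequality (Lemma~\ref{lem:key}). Consistency needs no limit theorem. The level needs a central limit theorem only for iid data with a fixed law (Theorem~\ref{thm:null}), because multilinearity transfers that limit to the resample.

\appendix

\section{Coupling of the empirical marginals}

The next lemma is a case of the classical convergence of empirical measures in Wasserstein distance \citep[see][Section~8]{bickel}. We include a direct proof.

\begin{lemma}[coupling]\label{lem:coupling}
In Setting~\ref{set}, fix $j$. For almost every data sequence there are couplings $\pi_n^j$ of $\Pn^j$ and $P^j$ such that
\[
w_{n,j}^2:=\int\norm{\phi^j(x)-\phi^j(y)}^2\,\pi_n^j(dx,dy)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
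Let $\epsilon>0$. As $\cH^j$ is separable, $\cX^j$ has a countable Borel partition $(A_l)$ such that each $\phi^j(A_l)$ has diameter at most $\epsilon$. Put $p_{n,l}:=\min\{\Pn^j(A_l),P^j(A_l)\}$ and $\tau_n:=1-\sum_lp_{n,l}$. The marginals of the measure
\[
\sum_{l:\,p_{n,l}>0}p_{n,l}\;\Pn^j(\,\cdot\mid A_l)\otimes P^j(\,\cdot\mid A_l)
\]
fall short of $\Pn^j$ and $P^j$ by two nonnegative measures of mass $\tau_n$. If $\tau_n>0$, add their product divided by $\tau_n$. The result is a coupling for which the integral is at most $\epsilon^2+4\tau_n$. By the strong law, almost surely $p_{n,l}\to P^j(A_l)$ for all $l$, and then $\tau_n\to0$ by dominated convergence. Letting $\epsilon$ run through $1,\frac12,\frac13,\dots$ shows that the infimum of the integral over all couplings tends to zero almost surely.
\end{proof}

\section{Proofs of the main results}

\subsection{Limit behavior of $T_n$}\label{app:limit}

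Step~1 below is the linearization of \citet{romano}, which \citet{pfister} use in their empirical process argument. Step~2 is the usual truncation proof of the central limit theorem in Hilbert space, as in \citet{fernandez}. Step~3 differentiates a statistical functional in the sense of \citet{mises}.

\begin{proof}[Proof of Theorem~\ref{thm:null}]
\emph{Step 1: linearization.} Put $m^j:=P^j\phi^j$. Under $H_0$ we have $P\Phi=\bigotimes_jm^j$. Define
\[
\psi(\vx):=\Phi(\vx)-P\Phi-\sum_{j=1}^d m^1\otimes\dots\otimes m^{j-1}\otimes\big(\phi^j(x^j)-m^j\big)\otimes m^{j+1}\otimes\dots\otimes m^d .
\]
This function is bounded and $P\psi=0$. For any probability measure $Q$, write $Q^j\phi^j=m^j+a^j$ and multiply out $\bigotimes_j(m^j+a^j)$. The difference $Q\psi-\Delta(Q)$ is the sum of the terms with at least two factors $a^j$. Since $\norm{m^j}\le1$ and $\norm{a^j}\le2$,
\begin{equation}\label{eq:lin}
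\norm{\Delta(Q)-Q\psi}\le3^d\sum_{j=1}^d\norm{Q^j\phi^j-m^j}^2 .
\end{equation}

\emph{Step 2: the limit.} Let $S_n:=n^{-1/2}\sum_{i=1}^n\psi(\vX_i)$. By \eqref{eq:lin} for $Q=\Pn$ and by \eqref{eq:var},
\begin{equation}\label{eq:rem}
\E\big|\sqrt{T_n}-\norm{S_n}\big|\le 3^d d/\sqrt n .
\end{equation}
Define $J:\cH\to L^2(P)$ by $Jv:=\ip{\psi(\cdot),v}$. The covariance operator $J^*J$ of $\psi(\vX)$ is positive and has finite trace $\E\norm{\psi(\vX)}^2$. Hence it has an orthonormal eigenbasis $(e_l)$ with summable eigenvalues $\gamma_l\ge0$. The variables $\ip{\psi(\vX),e_l}$ are centered and uncorrelated, with variances $\gamma_l$. For fixed $L$, the central limit theorem in $\R^L$ gives
\[
\sum_{l\le L}\ip{S_n,e_l}^2\overset{d}{\longrightarrow}\sum_{l\le L}\gamma_lZ_l^2 .
\]
On either side, the omitted tail is nonnegative and has expectation $\sum_{l>L}\gamma_l$. This does not depend on $n$ and vanishes as $L\to\infty$. Testing against bounded Lipschitz functions, we obtain $\norm{S_n}^2\overset{d}{\to}\sum_l\gamma_lZ_l^2$. By \eqref{eq:rem}, $T_n$ has the same limit.

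\emph{Step 3: the eigenvalues.} Fix $\vx,\vy\in\cX$. For $s,t\ge0$ with $s+t\le1$, take $Q=P+s(\delta_\vx-P)+t(\delta_\vy-P)$. By \eqref{eq:h} and \eqref{eq:lin},
\[
\int h\,dQ^{\otimes2d}=\norm{s\psi(\vx)+t\psi(\vy)}^2+O\big((s+t)^3\big).
\]
The left side is a polynomial in $(s,t)$, so we may compare coefficients up to degree two. The constant term gives $\int h\,dP^{\otimes2d}=0$. Since $h$ is symmetric, the linear terms then give $h_1(\vx)=h_1(\vy)=0$. With these, the coefficient of $st$ gives
\[
2d(2d-1)\,h_2(\vx,\vy)=2\ip{\psi(\vx),\psi(\vy)} .
\]
Thus $h_2$ is positive semi-definite, and $\binom{2d}{2}h_2$ is the integral kernel of $JJ^*$. The operators $JJ^*$ and $J^*J$ have the same nonzero eigenvalues with the same multiplicities. So the nonzero $\gamma_l$ are the nonzero numbers $\binom{2d}{2}\lambda_l$, and the limit has the stated form. As $h_2(\vX_1,\vX_2)$ is centered, we also get $\xi_2(h)=\E\,h_2(\vX_1,\vX_2)^2=\sum_l\lambda_l^2$.

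\emph{Step 4: non-degeneracy.} Suppose that two variables, say $X^1$ and $X^2$, are not almost surely constant. As the spaces are separable, there are Borel sets $A^j$ with $0<P^j(A^j)<1$ for $j\in\{1,2\}$. Let $Q$ have the density
\[
1+\big(\mathbf 1_{A^1}(x^1)-P^1(A^1)\big)\big(\mathbf 1_{A^2}(x^2)-P^2(A^2)\big)
\]
with respect to $P$. Then $Q$ is a probability measure with the same marginals as $P$, and $Q\ne P$. By \eqref{eq:lin} and \eqref{eq:char}, $Q\psi=\Delta(Q)\ne0$. So $\psi$ does not vanish $P$-almost surely, and some $\gamma_l$ is positive. Hence $\xi_2(h)>0$. The limit is the sum of $\gamma_lZ_l^2$ and an independent variable, so it has no atoms.

If $P$ is trivial, then $\Pn$ is almost surely the product of its marginals, so $T_n=0$. The limit is then zero, all $\lambda_l$ vanish, and $\xi_2(h)=0$.
\end{proof}

The next proof uses a standard estimate for tensor products; compare \citet{kalinke}.

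\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Replace the factors $\Pn^j\phi^j$ by $P^j\phi^j$ one at a time. All of them have norm at most one, so
\[
\norm{\Delta(\Pn)-\Delta(P)}\le\norm{\Pn\Phi-P\Phi}+\sum_{j=1}^d\norm{\Pn^j\phi^j-P^j\phi^j}.
\]
By \eqref{eq:var}, each of these $d+1$ terms has second moment at most $1/n$. Therefore
\[
\E\big(\sqrt{T_n}-\sqrt{n\dhsic(P)}\,\big)^2\le(d+1)^2,
\]
and Markov's inequality gives the bound. The last assertion follows because $T_n\ge0$ and, by \eqref{eq:char}, $\dhsic(P)>0$ under $H_A$.
\end{proof}

\subsection{Level and consistency of the bootstrap test}\label{app:boot}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
Fix a data sequence for which the conclusion of Lemma~\ref{lem:coupling} holds for all $j$. For each $n$, draw $nd$ independent pairs $(X_i^{*j},Y_i^j)\sim\pi_n^j$, and put $U_i^j:=\phi^j(X_i^{*j})$ and $V_i^j:=\phi^j(Y_i^j)$. Then $\norm{D_n(U)}^2$ has distribution function $\Rn$. The variable $\norm{D_n(V)}^2$ is the test statistic of an iid sample from $P^1\otimes\dots\otimes P^d$, so it converges in distribution to $G$ by Theorem~\ref{thm:null}. By multilinearity,
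\[
D_n(U)-D_n(V)=\sum_{j=1}^dD_n\big(V^1,\dots,V^{j-1},\,U^j-V^j,\,U^{j+1},\dots,U^d\big).
\]
In each summand the columns are independent and have iid entries. By Lemma~\ref{lem:key}, the $j$th summand has mean squared norm at most $w_{n,j}^2$. Hence
\[
\big(\E\norm{D_n(U)-D_n(V)}^2\big)^{1/2}\le\sum_{j=1}^dw_{n,j}\longrightarrow0 .
\]
So $\norm{D_n(U)}$ and $\norm{D_n(V)}$ have the same limit in distribution, and so do their squares.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
If $P$ is trivial, then $T_n=0\le c_n$ almost surely. Otherwise $G$ is continuous by Theorem~\ref{thm:null}. For $0<\epsilon<\min\{\alpha,1-\alpha\}$, choose $t_\pm$ with $G(t_\pm)=1-\alpha\pm\epsilon$. By Proposition~\ref{prop:boot}, almost surely $\Rn(t_-)<1-\alpha<\Rn(t_+)$ for all large $n$, and then $t_-\le c_n\le t_+$. Consequently,
\[
\P(T_n>t_+)-o(1)\le\P(T_n>c_n)\le\P(T_n>t_-)+o(1).
\]
By Theorem~\ref{thm:null}, the two bounds converge to $\alpha-\epsilon$ and $\alpha+\epsilon$. Now let $\epsilon\to0$.
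\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Given the data, Lemma~\ref{lem:key} with $U_i^j=\phi^j(X_i^{*j})$ shows that $T_n^*$ has mean at most one. Markov's inequality gives $\Rn(1/\alpha)\ge1-\alpha$, that is, $c_n\le1/\alpha$. The remaining assertions follow from Theorem~\ref{thm:alt} with $t=1/\alpha$.
\end{proof}

\end{document}
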